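# The complexity of the Steihaug–Toint trust-region method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case complexity of the Steihaug–Toint trust-region method, which solves its subproblems by truncated conjugate gradients (CG). Consider a nonconvex function with $S$-Lipschitz gradient, $L$-Lipschitz Hessian and optimality gap $\Delta_f$. With its usual inner termination criterion and a constant forcing term, the method finds an $\epsilon$-approximate stationary point in $\tilde O(\Delta_f S^{3/7}L^{2/7}\epsilon^{-12/7})$ iterations and $O(\Delta_f S\epsilon^{-2})$ Hessian-vector products. An example shows that both bounds are sharp, the first up to a logarithmic factor. To our knowledge, the best previous iteration bound was $O(\epsilon^{-2})$.

We then change the inner termination criterion, at the price of one extra gradient per iteration. The resulting method needs $O(\Delta_f L^{1/2}\epsilon^{-3/2})$ iterations and $O(\Delta_f S^{1/2}L^{1/4}\epsilon^{-7/4})$ products, up to additive lower-order terms. Both bounds are optimal among deterministic methods. The method needs no regularization, eigenvalue computation or knowledge of problem constants. Earlier Newton-CG methods with these exponents regularize the Hessian and lose a logarithmic factor.

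## 1 Introduction

We study the problem
$$\min_{x\in\mathbb R^n} f(x)$$
for a smooth and possibly nonconvex $f$. The goal is an $\epsilon$-approximate stationary point, meaning a point with $\|\nabla f(x)\|\le\epsilon$. At an iterate $x_k$, a trust-region method approximately minimizes
$$M_k(d):=\nabla f(x_k)^\top d+\tfrac12 d^\top\nabla^2f(x_k)d\quad\text{subject to}\quad\|d\|\le r_k .$$
When factorizations are too expensive, the textbook choice [3, 4] is the method of Steihaug [1] and Toint [2]. It runs CG on $M_k$ until an iterate leaves the trust region, nonpositive curvature appears, or the residual becomes small. Its cost has two parts: iterations, which evaluate $f$ and $\nabla f$, and Hessian-vector products. How large can these be?

Let $S$ and $L$ be Lipschitz constants of the gradient and the Hessian, and let $\Delta_f\ge f(x_1)-\inf f$. The first CG step is the Cauchy step, so the method inherits the $O(\epsilon^{-2})$ iteration bound of gradient descent [5]. With exact subproblem solutions, that bound is sharp even when $L<\infty$ [6]. Cubic regularization needs only $O(\Delta_fL^{1/2}\epsilon^{-3/2})$ iterations [7], which no method can improve [8]. For deterministic methods that use only gradients, the optimal bound is $\Theta(\Delta_fS^{1/2}L^{1/4}\epsilon^{-7/4})$ [9–12]. Ideally, a Newton-CG method would meet the first of these optimal bounds in iterations and the second in products.

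Several methods come within logarithmic factors of this goal. Royer, O'Neill and Wright [13] run a safeguarded CG on a regularized Hessian. Curtis, Robinson, Royer and Wright [14], whose work is closest to ours, bring that approach to trust regions with an $\epsilon$-dependent regularizer. Later regularized methods adapt to unknown constants or converge superlinearly [15–17]. Liu and Roosta [18] use MINRES with a line search, and Dragomir et al. [19] analyze a randomized truncated CG designed to escape saddle points. These results leave the global complexity of the original method unsettled. They also leave open whether its subproblem must be regularized to obtain optimal bounds.

Our starting point is the CAT method of Hamad and Hinder [20, 21], which Sirotenko [22] extended to Hölder Hessians. CAT modifies the acceptance ratio so that a successful step reduces $f$ in proportion to a gradient norm times the step length. It also ties subproblem accuracy to the smallest gradient norm seen so far. We show that truncated CG produces the same kind of reduction by itself when it is stopped at the right time. The resulting bound on the length of the trajectory then controls the number of products, a cost that [20, 21] do not analyze. Table 1 summarizes the results.

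**Table 1.** Leading dependence on $\epsilon$ for functions with Lipschitz gradient and Hessian.

| Algorithm | Iterations | Products |
|---|---|---|
| Steihaug–Toint, previous analysis [5] | $O(\epsilon^{-2})$ | – |
| Regularized trust-region Newton-CG [14] | $\tilde O(\epsilon^{-3/2})$ | $\tilde O(\epsilon^{-7/4})$ |
| Regularized line-search Newton-CG [13, 15, 16] | $O(\epsilon^{-3/2})$ | $\tilde O(\epsilon^{-7/4})$ |
| Accelerated gradient methods [10, 11] | $O(\epsilon^{-7/4})$ | none used |
| CAT [20, 21] | $O(\epsilon^{-3/2})$ | – |
| **Steihaug–Toint, constant forcing term (Theorems 8, 9)** | $\tilde\Theta(\epsilon^{-12/7})$ | $\Theta(\epsilon^{-2})$ |
| **Steihaug–Toint, our criterion (Theorem 5)** | $O(\epsilon^{-3/2})$ | $O(\epsilon^{-7/4})$ |

All results assume exact arithmetic and concern first-order stationarity. We report no numerical experiments.

**Outline.** Section 2 states the method and the two termination criteria. Section 3 proves the optimal bounds for our criterion. Section 4 gives upper and lower bounds for the classical criterion. Section 5 adds local quadratic convergence. Appendix A proves a lower bound for methods that use Hessian-vector products.

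**Notation.** Norms are Euclidean or spectral, $[x]_i$ is coordinate $i$ of $x$, and $\log^+:=\max\{\log,0\}$. We write $g_k:=\nabla f(x_k)$ and $H_k:=\nabla^2f(x_k)$. Unless stated otherwise, $O(\cdot)$ hides constants that depend only on algorithm parameters, and $\tilde O(\cdot)$ also hides logarithms.

## 2 Our trust-region method

### 2.1 Our approach

The outer and inner loops are both classical.

> **Algorithm 1: Trust-region method**
>
> Input: $x_1\in\mathbb R^n$, $r_1>0$. Parameters: $0<\beta_1\le\beta_2<1$, $\omega>1$.
>
> For $k=1,2,\dots$:
> 1. Compute $d_k$ by Algorithm 2 with $(g,H,r)=(g_k,H_k,r_k)$.
> 2. Set $\rho_k=\big(f(x_k)-f(x_k+d_k)\big)/\big(-M_k(d_k)\big)$.
> 3. If $\rho_k\ge\beta_1$ (*successful*), set $x_{k+1}=x_k+d_k$. Otherwise set $x_{k+1}=x_k$.
> 4. Set $r_{k+1}=\max\{r_k,\omega\|d_k\|\}$ if $\rho_k\ge\beta_2$, $r_{k+1}=r_k$ if $\beta_1\le\rho_k<\beta_2$, and $r_{k+1}=r_k/\omega$ if $\rho_k<\beta_1$.

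> **Algorithm 2: Truncated CG for $M(d)=g^\top d+\frac12d^\top Hd$**
>
> Set $s_0=0$, $q_0=g$, $p_0=-g$. For $j=0,1,\dots$:
> 1. Compute $Hp_j$. If $p_j^\top Hp_j>0$, set $\alpha_j=\|q_j\|^2/p_j^\top Hp_j$.
> 2. If $p_j^\top Hp_j\le0$ or $\|s_j+\alpha_jp_j\|\ge r$, return $d=s_j+tp_j$, where $t>0$ and $\|d\|=r$ (*boundary exit*).
> 3. Set $s_{j+1}=s_j+\alpha_jp_j$ and $q_{j+1}=q_j+\alpha_jHp_j$.
> 4. If the termination criterion holds at index $j+1$, return $d=s_{j+1}$ (*interior exit*).
> 5. Set $p_{j+1}=-q_{j+1}+(\|q_{j+1}\|^2/\|q_j\|^2)\,p_j$.

We use the following standard properties of CG.

**Fact 1** ([23], [4, Chapter 5]). *Suppose Algorithm 2 has formed $s_j$, and let $\mathcal K_j:=\operatorname{span}\{g,\dots,H^{j-1}g\}$. The residuals $q_i=\nabla M(s_i)$, $i\le j$, are mutually orthogonal. The directions $p_i$ are $H$-conjugate. Both $\{q_i\}_{i<j}$ and $\{p_i\}_{i<j}$ are bases of $\mathcal K_j$. In particular, $H$ is positive definite on $\mathcal K_j$, and $s_j$ minimizes $M$ over $\mathcal K_j$.*

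### 2.2 Subproblem termination criteria

The classical criterion is
$$\|q_j\|\le\xi_k\|g_k\|,\tag{1}$$
where $\xi_k\in[0,1/2]$ is the *forcing term*. With (1), Algorithm 1 stops once $\|g_k\|\le\epsilon$.

Our criterion uses
$$\sigma_j:=\Big(\sum_{i=0}^j\|q_i\|^{-2}\Big)^{-1/2},\qquad\bar s_j:=\sigma_j^2\sum_{i=0}^j\frac{s_i}{\|q_i\|^2},$$
with $\sigma_j=0$ and $\bar s_j=s_j$ if $q_j=0$. The point $\bar s_j$ is a convex combination of the CG iterates, and maintaining it takes one extra vector. This is the known minimal residual smoothing of CG [23, 24]. For a fixed $\gamma\in(0,1/2]$, we terminate when
$$\sigma_j\le\gamma\varepsilon_k.\tag{2}$$
After an interior exit $d_k=s_j$, we set $\bar d_k:=\bar s_j$ and also evaluate $\nabla f(x_k+\bar d_k)$. Following [21], $\varepsilon_k$ denotes the smallest gradient norm evaluated so far. It is the minimum over $x_1,\dots,x_k$ and the points $x_i+\bar d_i$ with $i<k$. With (2), Algorithm 1 stops once $\varepsilon_k\le\epsilon$ and returns the point attaining $\varepsilon_k$.

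The reason for (2) is that $\sigma_j$ plays two roles. It is the rate at which the model initially falls along $p_j$, and it is the model gradient norm at $\bar s_j$. So either CG keeps descending steeply or the average is nearly stationary.

**Lemma 2.** *Suppose Algorithm 2 returns $d$ after $N$ products, and let $\sigma:=\sigma_{N-1}$.*

1. *The norm increases along the CG path. On an interior exit, $\|\bar s_N\|\le\|d\|$ and $\|\nabla M(\bar s_N)\|=\sigma_N$.*
2. *$-M(d)\ge\frac12\sigma\|d\|$.*
3. *If $H$ has at most $m$ eigenvalues larger than $S>0$, then $N\le m+1+\sqrt{S\|d\|/\sigma}$.*

*Proof.* Unrolling step 5 gives
$$p_i=-\|q_i\|^2\sum_{l=0}^i\frac{q_l}{\|q_l\|^2}.\tag{3}$$
By orthogonality of the residuals,
$$p_i^\top p_l>0,\qquad\|p_i\|=\|q_i\|^2/\sigma_i,\qquad q_i^\top p_i=-\|q_i\|^2=-\sigma_i\|p_i\|.$$

*Part 1.* The path adds positive multiples of the $p_i$, so its norm increases. Hence the convex combination $\bar s_N$ has norm at most $\|d\|$. Since $\nabla M$ is affine, $\nabla M(\bar s_N)=\sigma_N^2\sum_{i\le N}q_i/\|q_i\|^2$, and this vector has norm $\sigma_N$. The case $q_N=0$ is immediate.

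*Part 2.* Write $d=\sum_{i<N}t_ip_i$. Here $t_i>0$, and $t_i\le\alpha_i$ whenever $p_i^\top Hp_i>0$. Therefore
$$M(s_i)-M(s_i+t_ip_i)=t_i\|q_i\|^2-\tfrac12t_i^2p_i^\top Hp_i\ge\tfrac12t_i\|q_i\|^2=\tfrac12\sigma_i\|t_ip_i\|.$$
Sum over $i$, and use $\sigma_i\ge\sigma$ and the triangle inequality.

*Part 3.* Let $j:=N-1$ and $l:=j-m$. We may assume $l\ge1$. Each residual is $q_i=\pi_i(H)g$ for a polynomial $\pi_i$ of degree $i$ with $\pi_i(0)=1$. So any polynomial $\pi$ of degree less than $j$ with $\pi(0)=1$ equals $\sum_{i<j}y_i\pi_i$ with $\sum y_i=1$. By Cauchy–Schwarz,
$$\|\pi(H)g\|=\Big(\sum_{i<j}y_i^2\|q_i\|^2\Big)^{1/2}\ge\sigma_{j-1}\ge\sigma.$$

Let $B$ be the compression of $H$ to $\mathcal K_j$. By Fact 1, $B\succ0$, $g=-Bs_j$ and $\pi(H)g=\pi(B)g$. By eigenvalue interlacing, $B$ has at most $m$ eigenvalues above $S$.

We now choose $\pi$ in the classical way (cf. [25]). The formula $F(S\sin^2\phi)=\big(\sin(l\phi)/(l\sin\phi)\big)^2$ defines a polynomial $F$ of degree $l-1$. It satisfies $F(0)=1$ and $0\le tF(t)\le S/l^2$ on $[0,S]$. Take
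$$\pi(t):=F(t)\prod_{\lambda>S}(1-t/\lambda),$$
where $\lambda$ ranges over the eigenvalues of $B$ above $S$. Then $\deg\pi<j$, and $\pi$ vanishes at those eigenvalues. Each factor in the product lies in $[0,1]$ on $[0,S]$. Hence
$$\sigma\le\|\pi(B)Bs_j\|\le S\|s_j\|/l^2\le S\|d\|/l^2.$$
Rearranging gives the claim. ∎

## 3 Global convergence bounds on functions with Lipschitz Hessian

This section bounds the iterations and products of Algorithm 1 with criterion (2). We use two assumptions.

**Assumption 1.** *The Hessian of $f$ is $L$-Lipschitz and $f(x_1)-\inf f\le\Delta_f$.*

**Assumption 2.** *Every $H_k$ has at most $m$ eigenvalues larger than $S$.*

An $S$-Lipschitz gradient gives Assumption 2 with $m=0$. By [7, Lemma 1], Assumption 1 gives
$$\|\nabla f(x_k+d)-\nabla M_k(d)\|\le\tfrac L2\|d\|^2,\qquad f(x_k+d)\le f(x_k)+M_k(d)+\tfrac L6\|d\|^3.\tag{4}$$

Lemma 3 collects what we need about the radius, and it holds for either criterion. Its last part charges the lengths of rejected steps to accepted ones. This is how we pay for the products spent on rejected steps.

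**Lemma 3.** *Let $K\in\mathbb N$ and $\underline d>0$. Suppose $\rho_k\ge\beta_2$ whenever $k\le K$ and $\|d_k\|\le\underline d$. Let $\mathcal P$ and $\mathcal U$ be the successful and unsuccessful iterations among $1,\dots,K$.*

1. *At most $\log^+_\omega(\underline d/r_1)$ of these iterations have $\|d_k\|=r_k<\underline d/\omega$.*
2. *$|\mathcal U|\le|\mathcal P|+1+\log_\omega^+(r_1/\underline d)$.*
3. *For $a\in(0,1]$ and $C_a:=1+\omega^a/(1-\omega^{-a})$,*
$$\sum_{k\le K}\|d_k\|^a\le C_a\Big(r_1^a+\sum_{k\in\mathcal P}\|d_k\|^a\Big).$$

*Proof.* The radius falls only when $r_k\ge\|d_k\|>\underline d$, and then $r_{k+1}>\underline d/\omega$. So the iterations with $r_k<\underline d/\omega$ form an initial segment. In that segment the radius never falls, and each boundary exit multiplies it by $\omega$. This proves part 1.

A successful iteration multiplies the radius by at most $\omega$. At the last unsuccessful iteration $k$, we therefore have $\underline d<r_k\le r_1\omega^{|\mathcal P|-|\mathcal U|+1}$. This proves part 2.

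For $k\in\mathcal U$ we have $r_k^a-r_{k+1}^a\ge(1-\omega^{-a})\|d_k\|^a$. For $k\in\mathcal P$ we have $r_{k+1}^a-r_k^a\le\omega^a\|d_k\|^a$. Telescoping gives
$$(1-\omega^{-a})\sum_{k\in\mathcal U}\|d_k\|^a\le r_1^a+\omega^a\sum_{k\in\mathcal P}\|d_k\|^a,$$
which implies part 3. ∎

For the rest of this section, set
$$\underline d:=\sqrt{(1-\beta_2)\gamma\epsilon/L},$$
and let $N_k$ be the number of products at iteration $k$. Lemma 4 shows that a short step either enlarges the radius or reduces $\varepsilon_k$. Inequality (5) is the analogue of the reduction that CAT enforces through its ratio.

**Lemma 4.** *Suppose Assumption 1 holds, criterion (2) is used and $\varepsilon_k>\epsilon$. Then*
$$-M_k(d_k)\ge\tfrac12\gamma\varepsilon_k\|d_k\|.\tag{5}$$
*If $\|d_k\|\le\underline d$, then $\rho_k\ge\beta_2$. If, in addition, the exit is interior, then $\varepsilon_{k+1}\le\frac34\varepsilon_k$. Under Assumption 2,*
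$$N_k\le m+1+\sqrt{S\|d_k\|/(\gamma\epsilon)}.\tag{6}$$

*Proof.* Criterion (2) fails at index $N_k-1$. For $N_k=1$, this holds because $\sigma_0=\|g_k\|\ge\varepsilon_k$. Thus $\sigma_{N_k-1}>\gamma\varepsilon_k$, and Lemma 2 gives (5) and (6).

Let $\|d_k\|\le\underline d$. By (4) and (5),
$$1-\rho_k\le\frac{L\|d_k\|^3/6}{\gamma\epsilon\|d_k\|/2}\le1-\beta_2.$$
On an interior exit, (4) and part 1 of Lemma 2 give
$$\varepsilon_{k+1}\le\|\nabla f(x_k+\bar d_k)\|\le\gamma\varepsilon_k+\tfrac L2\underline d^2\le\tfrac12\varepsilon_k+\tfrac14\epsilon\le\tfrac34\varepsilon_k.\qquad∎$$

We can now state the main result.

**Theorem 5.** *Suppose Assumption 1 holds and $\epsilon\in(0,\varepsilon_1)$. Algorithm 1 with criterion (2) stops after $K$ iterations, where*
$$K\le\frac{4\omega}{\beta_1\gamma^{3/2}(1-\beta_2)^{1/2}}\cdot\frac{\Delta_fL^{1/2}}{\epsilon^{3/2}}+2\Big|\log_\omega\frac{\underline d}{r_1}\Big|+2\log_{4/3}\frac{\varepsilon_1}{\epsilon}+3.$$
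*Each iteration evaluates one function value and at most two gradients. Under Assumption 2,*
$$\sum_{k\le K}N_k\le(m+1)K+C_{1/2}\left(\frac{\sqrt{2S\Delta_fK/\beta_1}}{\gamma\epsilon}+\sqrt{\frac{Sr_1}{\gamma\epsilon}}\right).\tag{7}$$
*In particular, if $m=0$ and $\epsilon\le S^2/L$, the number of products is*
$$O\big(\Delta_fS^{1/2}L^{1/4}\epsilon^{-7/4}\big)+\tilde O\big(1+\sqrt{S\Delta_f}/\epsilon+\sqrt{Sr_1/\epsilon}\big).$$

*Proof.* Let $K$ be any index with $\varepsilon_K>\epsilon$. By Lemma 4, Lemma 3 applies. Summing (5) over the successful iterations bounds the length of the trajectory:
$$\sum_{k\in\mathcal P}\|d_k\|\le\frac{2\Delta_f}{\beta_1\gamma\epsilon}.\tag{8}$$

We split $\mathcal P$ into three classes.

- *Long steps* have $\|d_k\|\ge\underline d/\omega$. By (8), there are at most $2\omega\Delta_f/(\beta_1\gamma\epsilon\underline d)$ of them.
- *Short boundary steps* have $\|d_k\|=r_k<\underline d/\omega$. By Lemma 3, there are at most $\log^+_\omega(\underline d/r_1)$ of them.
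- *Short interior steps* are the rest. Each reduces $\varepsilon_k$ by a factor of at least $4/3$, so there are at most $1+\log_{4/3}(\varepsilon_1/\epsilon)$ of them.

Part 2 of Lemma 3 gives $K\le2|\mathcal P|+1+\log_\omega^+(r_1/\underline d)$, which proves the iteration bound.

For the products,
$$\sum_{k\le K}\|d_k\|^{1/2}\overset{(a)}\le C_{1/2}\Big(r_1^{1/2}+\sum_{k\in\mathcal P}\|d_k\|^{1/2}\Big)\overset{(b)}\le C_{1/2}\Big(r_1^{1/2}+\sqrt{\frac{2\Delta_fK}{\beta_1\gamma\epsilon}}\Big),$$
where $(a)$ is part 3 of Lemma 3, and $(b)$ uses Cauchy–Schwarz and (8). Summing (6) now gives (7). The last claim follows by substituting the bound on $K$, since $L^{1/2}\epsilon^{-3/2}\le S^{1/2}L^{1/4}\epsilon^{-7/4}$ when $\epsilon\le S^2/L$. ∎

The leading iteration term matches the lower bound of [8], and the leading product term matches Theorem 11. Because the algorithm uses none of $L$, $S$ and $m$, it also adapts to other function classes.

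**Corollary 6.** *Fix $f$, $x_1$ and $r_1$ with $f(x_1)-\inf f\le\Delta_f$, and let $\epsilon\to0$.*

1. *Suppose the gradient is $S$-Lipschitz and $\|\nabla^2f(x)-\nabla^2f(y)\|\le L_\nu\|x-y\|^\nu$ for some $\nu\in(0,1]$. The numbers of iterations and products are, respectively,*
$$O\Big(\Delta_fL_\nu^{\frac1{1+\nu}}\epsilon^{-\frac{2+\nu}{1+\nu}}\Big)\quad\text{and}\quad O\Big(\Delta_fS^{\frac12}L_\nu^{\frac1{2+2\nu}}\epsilon^{-\frac{4+3\nu}{2+2\nu}}\Big).$$
2. *Suppose Assumption 1 holds and the positive eigenvalues of each $H_k$ sum to at most $\Gamma$. The number of products is $O(\Delta_fL^{1/3}\Gamma^{1/3}\epsilon^{-5/3})$.*

*Proof.* For part 1, the error terms in (4) become $L_\nu\|d\|^{1+\nu}$ and $\frac12L_\nu\|d\|^{2+\nu}$. Lemma 4 then holds with $\underline d=\big((1-\beta_2)\gamma\epsilon/(2L_\nu)\big)^{1/(1+\nu)}$, and the rest of the proof is unchanged. For part 2, apply (7) with $S=\Gamma^{2/3}(L\epsilon)^{1/6}$ and $m=\lfloor\Gamma/S\rfloor$. ∎

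A similar rate under a trace bound, with logarithmic factors, appears in [26].

## 4 Convergence with the classical termination criterion

We now turn to the unmodified method. Under criterion (1), the slope $\sigma_{N-1}$ can be smaller than every residual by a factor of $\sqrt N$. This loss determines the complexity.

### 4.1 Upper bounds

Suppose $\xi_k\in[\xi,1/2]$ for some $\xi>0$, and define
$$\tau:=\xi\epsilon,\qquad b:=\frac{\tau}{4S},\qquad\psi(t):=\frac{\tau b}{2}\min\Big\{\frac tb,\Big(\frac tb\Big)^{2/3}\Big\}.$$
Lemma 7 takes the place of (5) and (6).

**Lemma 7.** *Suppose the gradient is $S$-Lipschitz, criterion (1) is used and $\|g_k\|>\epsilon$. Then*
$$N_k\le\max\{1,(\|d_k\|/b)^{2/3}\}\quad\text{and}\quad-M_k(d_k)\ge\psi(\|d_k\|).$$

*Proof.* Write $N=N_k$. We have $\|q_i\|>\tau$ for all $i<N$, so $\sigma_{N-1}>\tau/\sqrt N$. If $N\ge2$, part 3 of Lemma 2 gives
$$N^2/4\le(N-1)^2\le S\|d_k\|\sqrt N/\tau,$$
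which is the first claim. Substituting it into $-M_k(d_k)\ge\tau\|d_k\|/(2\sqrt N)$ gives the second. ∎

**Theorem 8.** *Suppose Assumption 1 holds, the gradient is $S$-Lipschitz, $\epsilon<\|g_1\|$ and $\epsilon\le(1-\beta_2)S^2/L$. Use criterion (1) with $\xi_k\in[\xi,1/2]$. Then Algorithm 1 stops after*
$$K=O\big(\Delta_fS^{3/7}L^{2/7}(\xi\epsilon)^{-12/7}\Lambda\big)+\tilde O(1),\qquad\Lambda:=1+\log_{4/3}\frac{\sqrt{2S\Delta_f}}{\epsilon},$$
*iterations. The number of products is*
$$O\big(K+\Delta_fS(\xi\epsilon)^{-2}+(Sr_1/(\xi\epsilon))^{2/3}\big).$$
*The hidden constants do not depend on $\xi$.*

*Proof.* Let $K$ be such that $\|g_k\|>\epsilon$ for all $k\le K$, and set
$$\underline d:=\big((1-\beta_2)\tau b^{1/3}/L\big)^{3/7}.$$
The condition on $\epsilon$ gives $\underline d\ge b$. Hence
$$\psi(\underline d)=\frac{L\underline d^3}{2(1-\beta_2)},\qquad L\underline d^2=(1-\beta_2)\tau(b/\underline d)^{1/3}\le\frac\epsilon2.$$
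The function $\psi(t)/t^3$ is decreasing. So (4) and Lemma 7 give $\rho_k\ge\beta_2$ whenever $\|d_k\|\le\underline d$, and Lemma 3 applies.

Split $\mathcal P$ as in the proof of Theorem 5. Since $\psi$ is increasing and concave with $\psi(0)=0$, each long step reduces $f$ by at least
$$\beta_1\psi(\underline d)/\omega=\Omega\big(\tau^{12/7}S^{-3/7}L^{-2/7}\big).$$
So the number $n_0$ of long steps and short boundary steps satisfies
$$n_0\le O\big(\Delta_fS^{3/7}L^{2/7}\tau^{-12/7}\big)+\log_\omega^+(\underline d/r_1).$$

A short interior step has
$$\|g_{k+1}\|\le\tfrac12\|g_k\|+\tfrac L2\underline d^2\le\tfrac34\|g_k\|.$$
Unsuccessful iterations do not change the gradient. Moreover, $\|g_k\|^2\le2S(f(x_k)-\inf f)\le2S\Delta_f$ throughout. Therefore at most $\Lambda$ short interior steps occur without a successful step of another class between them. It follows that $|\mathcal P|\le(n_0+1)(\Lambda+1)$, and part 2 of Lemma 3 gives the bound on $K$.

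For the products, note that $(t/b)^{2/3}\le1+2\psi(t)/(\tau b)$ for all $t\ge0$. Also, $\sum_{k\in\mathcal P}\psi(\|d_k\|)\le\Delta_f/\beta_1$. Lemma 7 and part 3 of Lemma 3 give
$$\sum_{k\le K}N_k\le K+C_{2/3}\Big((r_1/b)^{2/3}+K+\frac{8S\Delta_f}{\beta_1\tau^2}\Big).\qquad∎$$

For $\xi_k=\min\{1/2,\|g_k\|^\theta\}$, the theorem gives $\tilde O(\epsilon^{-12(1+\theta)/7})$ iterations. This improves on $\epsilon^{-2}$ only when $\theta<1/6$, and we do not claim it is sharp for $\theta>0$. The next result applies to every choice of forcing terms in $[0,1/2]$.

### 4.2 An example of slow convergence

The example makes restarted CG alternate between two gradients, a pattern studied by Forsythe [27]. Progress occurs only along one flat direction. As in [6], the objective oscillates between the iterates, which here keeps the radius from growing. The initial radius is chosen as part of the instance.

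**Theorem 9.** *Let $\beta_1<\beta_2$. Suppose $\epsilon\le S^2/L$ and $Q:=\Delta_fS^{3/7}L^{2/7}\epsilon^{-12/7}\ge252$. There exist $x_1$, $r_1$ and a function with $S$-Lipschitz gradient satisfying Assumption 1 with the following property. For any forcing terms $\xi_k\in[0,1/2]$, Algorithm 1 with criterion (1) performs at least $Q/84$ iterations and $\Delta_fS/(24\epsilon^2)$ products.*

*Proof.* Let $G:=2\epsilon$ and $J:=\lceil(7S^2/(L\epsilon))^{2/7}\rceil\ge2$. Index the coordinates by $i=0,\dots,J$, and put
$$\lambda_i:=S\sin^2\frac{i\pi}{2J}\ge\frac{Si^2}{J^2},\qquad A:=\operatorname{diag}(\lambda_i),\qquad r_1:=\frac{3GJ^{3/2}}{S}.$$
Let $w_0=w_J=1/(2J)$, and let $w_i=1/J$ otherwise. For integers $0\le a,c\le J$, discrete cosine orthogonality states that
$$\sum_{i=0}^Jw_i\cos\frac{ai\pi}J\cos\frac{ci\pi}J=\begin{cases}0&a\ne c,\\1&a=c\in\{0,J\},\\1/2&\text{otherwise.}\end{cases}\tag{9}$$

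*One subproblem.* Let $u:=G/\sqrt{2J}$. Consider any $g$ with $[g]_i^2=G^2w_i$ and $[g]_0=-u$, so that $\|g\|=G$. We run Algorithm 2 on $(g,A,r_1)$.

The matrix $A$ is positive definite on $\mathcal K_J$, because a nonzero polynomial of degree less than $J$ cannot vanish at all of $\lambda_1,\dots,\lambda_J$. So for $a\le J$, the CG residual $q_a$ is the unique vector in $g+A\mathcal K_a$ orthogonal to $\mathcal K_a$.

Let $\pi_a(t):=T_a(1-2t/S)$, where $T_a$ is the Chebyshev polynomial. Then $\pi_a(0)=1$ and $\pi_a(\lambda_i)=\cos(ai\pi/J)$. By (9), $q_a=\pi_a(A)g$ and $\|q_a\|\ge G/\sqrt2$. Thus criterion (1) never holds.

The iterate $s_J$ is the polynomial $(\pi_J(t)-1)/t$ evaluated at $A$ and applied to $g$. Since $\pi_J'(0)=-2J^2/S$,
$$[s_J]_0=\frac{\sqrt2GJ^{3/2}}S,\qquad[s_J]_i=\frac{((-1)^i-1)[g]_i}{\lambda_i}\quad(i\ge1).$$
Consequently,
$$\|s_J\|^2\le\frac{G^2J^3}{S^2}\Big(2+4\sum_{i\ge1}i^{-4}\Big)<r_1^2,$$
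so the first $J$ steps stay inside the trust region. By (3) and (9),
$$[p_J]_i=-2J[g]_i\sum_{a=0}^Jw_a\cos\frac{ai\pi}J,$$
which equals $2Ju$ for $i=0$ and vanishes otherwise. This direction has zero curvature, so Algorithm 2 follows it to the boundary after $J+1$ products.

The returned step has $[d]_i=[s_J]_i$ for $i\ge1$. Its remaining coordinate $D:=[d]_0$ does not depend on the signs in $g$, and
$$\sqrt2GJ^{3/2}/S\le D\le r_1.$$
For each $i\ge1$ we have $[g]_i[d]_i+\frac12\lambda_i[d]_i^2=0$. Therefore $-M(d)=uD$.

*The objective.* Let $X:=\Delta_fS/(12\epsilon^2J)$ and $T:=\lfloor X\rfloor-2$. Since $J\le2(7S^2/(L\epsilon))^{2/7}$, we have $X\ge Q/42\ge6$, and so $T\ge X/2$. Define
$$f(x):=h([x]_0)+\tfrac12\sum_{i\ge1}\lambda_i[x]_i^2,$$
where $h(0)=0$ and
$$h'(t):=-u\cdot\begin{cases}1&t\le0,\\\beta_1+(1-\beta_1)\cos(2\pi t/D)&0\le t\le TD,\\\frac12\big(1+\cos(2\pi t/D)\big)&TD\le t\le(T+\frac12)D,\\0&\text{otherwise.}\end{cases}$$
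The function $h$ is twice continuously differentiable, and $|h''|\le2\pi u/D\le\pi S/J^2\le S$. The Lipschitz constant of $h''$ is at most
$$4\pi^2u/D^2\le14S^2/(GJ^{7/2})\le L.$$

Start from $[x_1]_0=0$ and $[x_1]_i=G\sqrt{w_i}/\lambda_i$ for $i\ge1$. Then
$$f(x_1)-\inf f\le(T+1)uD+\frac{G^2J}{2S}\sum_{i\ge1}i^{-2}\le\frac{3(T+2)G^2J}{S}\le\Delta_f.$$

*The iterates.* Let $k\le T$. Suppose that $r_k=r_1$, $[x_k]_0=(k-1)D$ and $|[x_k]_i|=|[x_1]_i|$ for $i\ge1$. Then $H_k=A$, and $g_k$ has the form considered above, so $\|g_k\|=2\epsilon$.

The step adds $D$ to coordinate $0$, flips the signs of the odd coordinates, and leaves the others unchanged. The quadratic part of $f$ keeps its value, while $h$ falls by $\beta_1uD$. Thus $\rho_k=\beta_1$, the step is accepted, and the radius stays the same. By induction, the method performs at least $T\ge Q/84$ iterations. These use at least $TJ\ge\Delta_fS/(24\epsilon^2)$ products. ∎

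For constant $\xi_k$, Theorems 8 and 9 determine the order of the product count, and they determine the iteration count up to the factor $\Lambda$. In the worst case, the unmodified method uses as many products as gradient descent uses gradients.

## 5 Local quadratic convergence

Criterion (2) solves Newton systems only to a fixed relative accuracy. A small change restores quadratic convergence without affecting the leading terms of Theorem 5.

Call iteration $k$ *accurate* if $\|g_k\|\le\frac12\|g_i\|$, where $i$ is the latest accurate iteration before $k$, or $i=1$ if there is none. On an accurate iteration, replace the right side of (2) by
$$\tau_k:=\gamma\min\{\varepsilon_k,\|g_k\|^2/\varepsilon_1\},$$
and set $r_{k+1}=r_k$. All other iterations are unchanged.

**Theorem 10.** *Suppose Assumptions 1 and 2 hold. The modification adds at most $\log_2(\varepsilon_1/\epsilon)$ iterations and $O(\epsilon^{-3/2})$ products to the bounds of Theorem 5. Suppose also that the method is run with $\epsilon=0$ and $x_k\to x_*$, where $\nabla f(x_*)=0$ and $\nabla^2f(x_*)\succ0$. Then $\|g_{k+1}\|=O(\|g_k\|^2)$. The hidden constants here may depend on $f$, $x_1$, $r_1$, $m$ and $S$.*

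*Proof.* Along the accurate iterations, $\|g_k\|$ at least halves and stays above $\epsilon$. So there are at most $\log_2(\varepsilon_1/\epsilon)$ of them, and their values of $1/\|g_k\|$ sum to at most $2/\epsilon$. They leave the radius unchanged and increase neither $f$ nor $\varepsilon_k$. The proof of Theorem 5 therefore applies to the remaining iterations.

By (8), every radius is at most $\bar r:=\max\{r_1,2\omega\Delta_f/(\beta_1\gamma\epsilon)\}$. By Lemma 2, an accurate iteration uses at most
$$m+1+\sqrt{S\bar r/\gamma}\,\big(\epsilon^{-1/2}+\varepsilon_1^{1/2}/\|g_k\|\big)$$
products. These sum to $O(\epsilon^{-3/2})$.

For the local claim, choose $0<\mu\le\bar\mu$ with $\mu I\preceq H_k\preceq\bar\mu I$ for all large $k$. The norm increases along the CG path, which ends at the Newton step. Hence $\|d_k\|\le\|g_k\|/\mu\to0$. By conjugacy and $t_i\le\alpha_i$,
$$-M_k(d_k)\ge\tfrac12d_k^\top H_kd_k\ge\tfrac\mu2\|d_k\|^2.$$
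So by (4), eventually $\rho_k\ge\beta_2$. The radius then stops decreasing, and all sufficiently late exits are interior.

On such an exit, Fact 1 gives $M_k(d_k)\le M_k(\bar d_k)$, so $\|\nabla M_k(d_k)\|\le\sqrt{\bar\mu/\mu}\,\|\nabla M_k(\bar d_k)\|$. On a sufficiently late accurate iteration, it follows that
$$\|g_{k+1}\|\le\Big(\frac{\gamma\sqrt{\bar\mu/\mu}}{\varepsilon_1}+\frac L{2\mu^2}\Big)\|g_k\|^2\le\tfrac12\|g_k\|.$$
The next iteration is then accurate too. Since $g_k\to0$, accurate iterations occur infinitely often, so eventually every iteration is accurate. ∎

## Appendix A: A lower bound with Hessian-vector products

Zhou [12] proved the $\epsilon^{-7/4}$ lower bound for gradient oracles. For completeness, we give a proof that also allows Hessian-vector products. It follows the chain constructions of [8, 12, 28], and we claim no new idea here.

**Theorem 11.** *There is a numerical constant $c>0$ such that the following holds whenever $\epsilon\le cS^2/L$ and $\Delta_f\ge\epsilon^{3/2}/(cL^{1/2})$. Consider a deterministic method that learns $f(x)$, $\nabla f(x)$ and $\nabla^2f(x)v$ from each query $(x,v)$. There is a function with $S$-Lipschitz gradient, satisfying Assumption 1 with $x_1=0$, on which the first $c\Delta_fS^{1/2}L^{1/4}\epsilon^{-7/4}$ query points all have gradient norm above $\epsilon$.*

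*Proof.* Fix a smooth $\varphi:\mathbb R\to[0,1]$ with $\varphi(0)=0$, $\varphi=1$ on $(-\infty,-\frac14]\cup[\frac14,\frac12]$, and $\varphi=0$ on $[1,\infty)$. Take integers $T\ge2$ and $R\ge1$, and let $n:=(T-1)R+1$. For $z=(z_0,\dots,z_{n-1})$, put $a_i:=z_{(i-1)R}$ for $1\le i\le T$. Let $t_j:=z_j/\sqrt R$ if $R$ divides $j$, and $t_j:=z_j$ otherwise. Define
$$F(z):=\tfrac12(a_1-1)^2+\frac{R^2}2\sum_{j=1}^{n-1}(t_j-t_{j-1})^2-\sum_{i=1}^T\int_0^{a_i}\varphi.$$
Then $F(0)-\inf F\le T+1$. For numerical constants $c_1$ and $c_2$, the gradient of $F$ is $c_1R^2$-Lipschitz and its Hessian is $c_2$-Lipschitz.

*The gradient is large when $a_T=0$.* Set $a_0:=1$, $a_{T+1}:=a_T$ and $D_i:=a_i-a_{i-1}$. For each $i$, consider the direction that changes $t_j$ by
$$\max\{0,1-|j-(i-1)R|/R\}/\sqrt R.$$
In the variables $z$, this direction has norm at most $\sqrt3$. The derivative of $F$ along it is $D_i-D_{i+1}-\varphi(a_i)$.

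Suppose $\|\nabla F(z)\|\le1/56$. Then $D_{i+1}\le D_i-\varphi(a_i)+\frac1{32}$ for $1\le i\le T$. Let $j$ be the first index with $a_j\le\frac12$, so that $D_j<0$. If $a_j<\frac14$, then $D_j<-\frac14$. Otherwise $\varphi(a_j)=1$ and $D_{j+1}<-\frac14$.

From that index on, we claim $D_i\le-\frac18$. While this holds, the $a_i$ are at most $\frac12$ and fall by at least $\frac18$ per step. So at most four of them lie in $(-\frac14,\frac14)$. Each of those raises $D_i$ by at most $\frac1{32}$, and every other one lowers it. The claim follows by induction, and it contradicts $D_{T+1}=0$.

*Each query reveals one coordinate.* If $z$ and $v$ vanish on all coordinates $\ge j$, then $\nabla F(z)$ and $\nabla^2F(z)v$ vanish on all coordinates $>j$. We build a matrix $V\in\mathbb R^{3n\times n}$ with orthonormal columns indexed from $0$. On receiving query number $j+1$, choose column $j$ orthogonal to the earlier columns and to all vectors queried so far.

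For $f(x):=\lambda F(V^\top x/\delta)$, each answer depends only on columns already chosen. The first $n$ query points therefore have $a_T=0$.

*Scaling.* Take
$$\delta=\sqrt{56c_2\epsilon/L},\qquad\lambda=56\epsilon\delta,\qquad R=\Big\lfloor\sqrt{S\delta/(56c_1\epsilon)}\Big\rfloor,\qquad T=\lfloor\Delta_f/\lambda\rfloor-1.$$
For small enough $c$, the hypotheses give $R\ge1$ and $T\ge2$. The function $f$ has the required constants, and its gradient norm exceeds $\epsilon$ at the first $n$ query points. Finally, $n=\Omega(\Delta_fS^{1/2}L^{1/4}\epsilon^{-7/4})$. ∎

## References

1. T. Steihaug. The conjugate gradient method and trust regions in large scale optimization. *SIAM J. Numer. Anal.*, 1983.
2. Ph. L. Toint. Towards an efficient sparsity exploiting Newton method for minimization. In *Sparse Matrices and Their Uses*, 1981.
3. A. Conn, N. Gould and Ph. Toint. *Trust-Region Methods*. SIAM, 2000.
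4. J. Nocedal and S. Wright. *Numerical Optimization*, 2nd ed. Springer, 2006.
5. S. Gratton, A. Sartenaer and Ph. Toint. Recursive trust-region methods for multiscale nonlinear optimization. *SIAM J. Optim.*, 2008.
6. C. Cartis, N. Gould and Ph. Toint. On the complexity of steepest descent, Newton's and regularized Newton's methods for nonconvex unconstrained optimization problems. *SIAM J. Optim.*, 2010.
7. Yu. Nesterov and B. Polyak. Cubic regularization of Newton method and its global performance. *Math. Program.*, 2006.
8. Y. Carmon, J. Duchi, O. Hinder and A. Sidford. Lower bounds for finding stationary points I and II. *Math. Program.*, 2020 and 2021.
9. Y. Carmon, J. Duchi, O. Hinder and A. Sidford. "Convex until proven guilty": dimension-free acceleration of gradient descent on non-convex functions. *ICML*, 2017.
10. H. Li and Z. Lin. Restarted nonconvex accelerated gradient descent: no more polylogarithmic factor in the $O(\epsilon^{-7/4})$ complexity. *JMLR*, 2023.
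11. N. Marumo and A. Takeda. Parameter-free accelerated gradient descent for nonconvex minimization. *SIAM J. Optim.*, 2024.
12. D. Zhou. Sharp first-order lower bounds for higher-order smooth nonconvex optimization. arXiv:2606.05438.
13. C. Royer, M. O'Neill and S. Wright. A Newton-CG algorithm with complexity guarantees for smooth unconstrained optimization. *Math. Program.*, 2020.
14. F. Curtis, D. Robinson, C. Royer and S. Wright. Trust-region Newton-CG with strong second-order complexity guarantees for nonconvex optimization. *SIAM J. Optim.*, 2021.
15. C. He, H. Huang and Z. Lu. Newton-CG methods for nonconvex unconstrained optimization with Hölder continuous Hessian. arXiv:2311.13094.
16. Y. Zhou et al. A regularized Newton method for nonconvex optimization with global and local complexity guarantees. arXiv:2502.04799.
17. Z. Zeng, J. Zhang and C. He. Adaptive Newton-CG methods with global and local analysis for unconstrained optimization with Hölder continuous Hessian. arXiv:2604.02763.
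18. Y. Liu and F. Roosta. A Newton-MR algorithm with complexity guarantees for nonconvex smooth unconstrained optimization. arXiv:2208.07095.
19. R.-A. Dragomir, X. Jiang, B. Sun and N. Boumal. A practical randomized trust-region method to escape saddle points in high dimension. arXiv:2603.15494.
20. F. Hamad and O. Hinder. A consistently adaptive trust-region method. *NeurIPS*, 2022.
21. F. Hamad and O. Hinder. A simple and practical adaptive trust-region method. arXiv:2412.02079.
22. C. Sirotenko. On the universality of simple trust-region algorithms. arXiv:2607.19647.
23. M. Hestenes and E. Stiefel. Methods of conjugate gradients for solving linear systems. *J. Res. Nat. Bur. Standards*, 1952.
24. L. Zhou and H. Walker. Residual smoothing techniques for iterative methods. *SIAM J. Sci. Comput.*, 1994.
25. A. Nemirovski. Information-based complexity of linear operator equations. *J. Complexity*, 1992.
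26. Y. Liu, H. Zhao, Y. Xu, P. Yue and C. Fang. Accelerated gradient algorithms with adaptive subspace search for instance-faster optimization. arXiv:2312.03218.
27. G. Forsythe. On the asymptotic directions of the $s$-dimensional optimum gradient method. *Numer. Math.*, 1968.
28. L. Chen, K. Ji and J. Zhang. On the condition number dependency in bilevel optimization. arXiv:2511.22331.
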